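\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\wit}{\widetilde}
\newcommand{\Lip}{\operatorname{Lip}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\numberwithin{equation}{section}

\title[Variation on Lipschitz graphs: a short proof]
{A short proof of the variation and oscillation estimates
for singular integrals on Lipschitz graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B20, 42B25.}
\keywords{$\rho$-variation, oscillation, Lipschitz graphs, Cauchy and Riesz transforms.}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mas and Tolsa on the $\rho$-variation
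($\rho>2$) and the oscillation of smoothly truncated odd singular integrals on
Lipschitz graphs, including its three endpoint estimates. The problem is reduced
to an inequality for curves, which follows from Plancherel's theorem and
L\'epingle's inequality. The proof needs no $\alpha$ or $\beta$ coefficients and
only one derivative of the kernel, and it does not assume that the singular
integral is bounded in $L^2$.
\end{abstract}

\maketitle

\section{Introduction}

Variation and oscillation inequalities quantify the almost everywhere convergence
of a family of operators. They originate in martingale theory \cite{Le}, and were
later carried over to ergodic averages \cite{Bo,JKRW} and to singular integrals
of convolution type \cite{CJRW1,CJRW2,JSW}. Mas and Tolsa \cite{MT1} obtained
them for singular integrals with odd kernel on Lipschitz graphs, such as the
Cauchy and Riesz transforms. Our aim here is to give a much shorter proof of
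their theorem.

Fix integers $0<n<d$, and write $\wit X\in\R^n$ for the first $n$ coordinates of
$X\in\R^d$. Let $K:\R^d\setminus\{0\}\to\R$ be an odd function of class $\CC^1$
with
\begin{equation}\label{kernel}
|K(X)|\leq\frac{C_K}{|X|^{n}}\quad\text{and}\quad
|\nabla K(X)|\leq\frac{C_K}{|X|^{n+1}}.
\end{equation}
Let $\Gamma\subset\R^d$ be the graph of a Lipschitz function
$A:\R^n\to\R^{d-n}$, and let $\mu$ be the Hausdorff measure $\HH^n$ restricted
to $\Gamma$. As in \cite{MT1}, fix a non decreasing $\CC^2$ function $\varphi$ on
$[0,\infty)$ which equals $0$ on $[0,2.1\sqrt n]$ and $1$ on $[3\sqrt n,\infty)$.
The smooth truncations are
\[
T^\mu_{\varphi_\epsilon}f(X):=\int\varphi\big(|\wit X-\wit Y|/\epsilon\big)\,
K(X-Y)f(Y)\,d\mu(Y),\qquad X\in\Gamma,
\]
and we put $\TT^\mu_\varphi f:=\{T^\mu_{\varphi_\epsilon}f\}_{\epsilon>0}$.

For a family of numbers $U=\{U_\epsilon\}_{\epsilon>0}$, set
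\[
\VV_\rho(U):=\sup\Big(\sum_{m\in\Z}|U_{\epsilon_{m+1}}-U_{\epsilon_m}|^\rho\Big)^{1/\rho},
\qquad
\OO(U):=\sup\Big(\sum_{m\in\Z}|U_{\epsilon_m}-U_{\delta_m}|^2\Big)^{1/2}.
\]
In the {\em $\rho$-variation} $\VV_\rho$, the supremum runs over the decreasing
sequences $\{\epsilon_m\}$. In the {\em oscillation} $\OO$, a decreasing sequence
of positive numbers $\{r_m\}$ is given in advance, and the supremum runs over the
choices of $r_{m+1}\leq\epsilon_m\leq\delta_m\leq r_m$. Both quantities involve
only differences of truncations, so they are defined, with values in
$[0,\infty]$, for $\TT^\mu_\varphi f(X)$ and any $f\in L^1_{loc}(\mu)$. The
atomic Hardy space $H^1(\mu)$ and $BMO(\mu)$ are taken with respect to the sets
$\Gamma\cap(Q\times\R^{d-n})$, with $Q$ a cube of $\R^n$.

\begin{teo}\label{main}
Let $\rho>2$, and let $K$ be odd and satisfy \eqref{kernel}. Then
$\VV_\rho\circ\TT^\mu_\varphi$ and $\OO\circ\TT^\mu_\varphi$ map boundedly
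\begin{itemize}
\item[(a)] $L^p(\mu)$ into itself, for every $1<p<\infty$,
\item[(b)] $H^1(\mu)$ into $L^1(\mu)$,
\item[(c)] $L^1(\mu)$ into $L^{1,\infty}(\mu)$,
\item[(d)] $L^\infty(\mu)$ into $BMO(\mu)$.
\end{itemize}
The bounds depend only on $n$, $d$, $C_K$, $\varphi$, $\Lip(A)$, $\rho$ and, in
{\rm(a)}, $p$. In particular, they do not depend on $\{r_m\}$.
\end{teo}

Statement (d) refers to those $f\in L^\infty(\mu)$ whose image is not identically
$+\infty$. By (a), these include all bounded functions with compact support. The
proviso is unavoidable, as one sees from the Hilbert transform of the sign
function, and it is also made in \cite{MT1}.

Theorem \ref{main} is \cite[Theorem 1.1]{MT1}, except that the bound on
$\nabla^2K$ required there has been dropped. The proof in \cite{MT1} starts from
the $L^2(\mu)$ boundedness of the singular integral. It compares the truncations
with an average of martingales over translated dyadic lattices, and it bounds the
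many error terms by the $\beta$ coefficients of Jones \cite{Jo} and the $\alpha$
coefficients of Tolsa \cite{To}, whose packing conditions are a further input. As
far as we know, this has remained the only proof. The extensions to rough
truncations and to uniformly rectifiable sets \cite{Ma,MT2,MT3} build on it. The
results of \cite{CDHX} concern the first Calder\'on commutator, and the criterion
of \cite{CH} requires the kernel to have integral zero on every annulus, which
fails on a general Lipschitz graph.

Our proof rests on two observations. First, on a curve, a density bounded above
and below can be absorbed into the parametrization, so it suffices to treat the
function $1$. Second, for this function and an odd kernel, the contribution of
each scale is an average of finite differences of Lipschitz functions of the
increments of the curve. Its smoothness and its cancellation then follow from a
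single application of Plancherel's theorem. Apart from L\'epingle's inequality,
we use only textbook facts: Doob's inequality, the Hardy--Littlewood maximal
theorem and the Calder\'on--Zygmund decomposition. Since
$\sup_\epsilon|T^\mu_{\varphi_\epsilon}f|\leq\VV_\rho(\TT^\mu_\varphi f)$ for
$f\in L^p(\mu)$, $p<\infty$, the theorem of Coifman, McIntosh and Meyer
\cite{CMM} becomes a consequence of the argument instead of an ingredient.

Several ideas are borrowed. The comparison with a martingale and the splitting
into long and short variation are the usual scheme of the subject
\cite{JKRW,JSW}. From \cite{MT1} we take the plan of proving a local $L^2$
estimate for functions comparable to $1$, and of deducing (b) and (d) from it
(see also \cite{Jou}). The method of rotations is due to Calder\'on and Zygmund
\cite{CZ}, and the good-$\lambda$ argument follows Coifman and Fefferman
\cite{CF}. Plancherel estimates for the deviation of a Lipschitz function from
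affine ones are central to the proofs of the boundedness of the Cauchy transform
by Jones \cite{Jo} and by Melnikov and Verdera \cite{MV}. Fractional smoothness
of powers of difference quotients is used in \cite{HMP} to bound Calder\'on
commutators.

\section{Preliminaries}

We write $a\lesssim b$ if $a\leq Cb$ with $C$ depending only on the parameters
listed in Theorem \ref{main}. The norms $\|\cdot\|_p$ and the measure $|\cdot|$
refer to Lebesgue measure. Cubes have sides parallel to the axes, $\ell(Q)$ is
the side length of $Q$, and $Mf(x)$ is the supremum of the averages of $|f|$ over
the cubes containing $x$. For a function $g$ on $\R$, we set
$\Delta_yg(x):=g(x+y)-g(x)$.

\subsection{A common notation for $\VV_\rho$ and $\OO$}
For $F\in L^1_{loc}(0,\infty)$, let
\[
N(F):=\sup\Big(\sum_m\Big|\int_{J_m}F(t)\,\frac{dt}t\Big|^q\Big)^{1/q},
\]
with the supremum over finite families of compact intervals
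$J_m\subset(0,\infty)$ with disjoint interiors. In the case of the variation we
take $q=\rho$. In the case of the oscillation we take $q=2$ and require
$J_m\subset[r_{m+1},r_m]$. Thus $N(F)$ equals $\VV_\rho(U)$ or $\OO(U)$ whenever
$U_\epsilon-U_\delta=\int_\epsilon^\delta F\,dt/t$. Both cases will be treated at
once.

Clearly $N$ satisfies the triangle inequality and Minkowski's integral
inequality. For any interval $I$,
\begin{equation}\label{N}
N(F)\leq\int_0^\infty|F|\,\frac{dt}t,\qquad N(\chi_IF)\leq N(F),\qquad
N(F)=\lim_{k\to\infty}N(\chi_{[1/k,k]}F),
\end{equation}
the second property because the $J_m$ may be replaced by $J_m\cap\overline I$.
The supremum may be restricted to intervals with rational endpoints, which
settles all questions of measurability below.

\subsection{Decomposition into scales}\label{ss scales}
The function $\psi(s):=3\sqrt n\,s\,\varphi'(3\sqrt n\,s)$ is $\CC^1$ and
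supported in $[0.7,1]$. Put $K_t(X):=\psi(|\wit X|/t)K(X)$. By \eqref{kernel},
$K_t$ is an odd $\CC^1$ function on $\R^d$ with
\begin{equation}\label{Kt}
|K_t|\lesssim t^{-n},\qquad|\nabla K_t|\lesssim t^{-n-1},\qquad
K_t(X)=0\ \text{ unless }\ 0.7\,t\leq|\wit X|\leq t.
\end{equation}
Let $\Phi(x):=(x,A(x))$. For $f\in L^1_{loc}(\R^n)$, $x\in\R^n$ and an interval
$I\subset(0,\infty)$, define
\[
\Theta_tf(x):=\int_{\R^n}K_t(\Phi(x)-\Phi(y))f(y)\,dy,\qquad
V_If(x):=N\big(t\mapsto\chi_I(t)\,\Theta_tf(x)\big),
\]
and $V:=V_{(0,\infty)}$. By \eqref{N}, $V_If$ increases with $I$. Being a
supremum of continuous functions, it is lower semicontinuous. Moreover,
$V_If\leq\sum_iV_If_i$ pointwise if $f=\sum_if_i$ in $L^1$.

By the area formula, $\mu$ is the image under $\Phi$ of a measure $w\,dx$ with
$1\leq w\lesssim1$. Since $-t\,\partial_t\varphi(3\sqrt n\,s/t)=\psi(s/t)$,
\[
\big(T^\mu_{\varphi_\epsilon}f-T^\mu_{\varphi_\delta}f\big)(\Phi(x))
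=\int_{3\sqrt n\,\epsilon}^{3\sqrt n\,\delta}
\Theta_t\big(w\cdot(f\circ\Phi)\big)(x)\,\frac{dt}t.
\]
The factor $3\sqrt n$ only rescales the arbitrary sequence $\{r_m\}$. The map
$f\mapsto w\cdot(f\circ\Phi)$ is bounded from $L^p(\mu)$ to $L^p(\R^n)$ for
$1\leq p\leq\infty$, and it takes atoms to bounded multiples of atoms.
Composition with $\Phi$ preserves the $L^p$, $L^{1,\infty}$ and $BMO$ norms up to
constants. Hence {\em it suffices to prove {\rm(a)--(d)} for the operator $V$ and
Lebesgue measure on $\R^n$}.

\subsection{Martingales}
For $j\in\Z$ and $g\in L^2(\R)$, let $E_jg$ be the function obtained by averaging
$g$ on each dyadic interval of length $2^j$. Set $I_j:=(2^{j-1},2^j]$, let
$j(\epsilon)$ be the integer with $\epsilon\in I_{j(\epsilon)}$, and write
$Eg:=\{E_{j(\epsilon)}g\}_{\epsilon>0}$.

\begin{teo}\label{lepingle}
For $\rho>2$ and $g\in L^2(\R)$, one has
$\|\VV_\rho(Eg)\|_2\leq C_\rho\|g\|_2$ and $\|\OO(Eg)\|_2\leq4\|g\|_2$.
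\end{teo}

\begin{proof}
The first bound is L\'epingle's inequality \cite{Le} for the dyadic martingale
(see also \cite{JSW}). For the second, put $j_m:=j(r_m)$ and
$g_m:=E_{j_{m+1}}g-E_{j_m}g$. By orthogonality,
$\sum_m\|g_m\|_2^2\leq\|g\|_2^2$. If $j_{m+1}\leq j\leq j_m$, then
$E_jg-E_{j_m}g=E_jg_m$. Hence $\OO(Eg)^2\leq4\sum_m\sup_j|E_jg_m|^2$, and Doob's
inequality finishes the proof.
\end{proof}

\begin{lema}\label{averages}
If $g\in L^2(\R)$ and $0<h\leq s=2^j$, then
\[
\|g-E_jg\|_2\leq\sqrt2\,\sup_{|y|\leq s}\|\Delta_yg\|_2\quad\text{and}\quad
\|E_j\Delta_{-h}g\|_2\leq(h/s)^{1/2}\|\Delta_sg\|_2.
\]
\end{lema}

\begin{proof}
The first bound follows from $|g-E_jg|^2\leq s^{-1}\int_{-s}^s|\Delta_yg|^2\,dy$.
For the second, note that $\int_a^{a+s}\Delta_{-h}g=-\int_{a-h}^a\Delta_sg$. The
intervals $[a-h,a)$, $a\in s\Z$, are disjoint, so by Cauchy--Schwarz
\[
\|E_j\Delta_{-h}g\|_2^2=\frac1s\sum_{a\in s\Z}\Big|\int_{a-h}^a\Delta_sg\Big|^2
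\leq\frac hs\,\|\Delta_sg\|_2^2.\qedhere
\]
\end{proof}

\section{Sketch of the proof of Theorem \ref{main}}

The heart of the matter is the following inequality for parametrized curves. The
curve need not be a graph, or even injective.

\begin{teo}\label{curve}
Let $\gamma:\R\to\R^d$ be Lipschitz, with $\gamma'\in L^2$. For $t>0$, let
$k_t:\R^d\to\R$ be odd with $\Lip(k_t)\leq t^{-2}$, and assume that
$(t,X)\mapsto k_t(X)$ is Borel. Set
\[
F_t(x):=\int_{|x-y|\leq t}k_t(\gamma(x)-\gamma(y))\,dy.
\]
Then $\int_\R N(t\mapsto F_t(x))^2\,dx\leq C\|\gamma'\|_2^2$, where $C$ depends
only on $\rho$.
\end{teo}

This is proved in section \ref{s curve}. In section \ref{s local} we restrict
$\Phi$ to lines and use $f$ to change the parameter on each line. Theorem
\ref{curve} then gives a local estimate on the graph.

\begin{teo}\label{local}
For every cube $Q\subset\R^n$ and every $f\in L^\infty(\R^n)$,
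\[
\int_Q\big(V_{(0,\ell(Q)]}f\big)^2\,dx\lesssim\|f\|_\infty^2\,|Q|.
\]
\end{teo}

The scales larger than $\ell(Q)$ are handled by the smoothness of $K_t$ alone. In
section \ref{s Lp} we combine this with Theorem \ref{local} to obtain (a)--(d).

\section{Proof of Theorem \ref{curve}}\label{s curve}

By \eqref{N} and monotone convergence, we may assume that $k_t=0$ for $t$ outside
a compact subset of $(0,\infty)$.

\subsection{Estimate of a single scale}
For $0<h\leq t$, put $g_{t,h}:=k_t\circ\Delta_h\gamma$. This function is in
$L^2$, because $k_t(0)=0$ and $\Delta_h\gamma\in L^2$. Pair the points $y=x-h$
and $y=x+h$ in the definition of $F_t(x)$. Since $k_t$ is odd, they contribute
$g_{t,h}(x-h)$ and $-g_{t,h}(x)$, so
\begin{equation}\label{key}
F_t=\int_0^t\Delta_{-h}\,g_{t,h}\,dh.
\end{equation}

Normalize the Fourier transform to be an isometry, and define $c(t)\geq0$ by
\[
c(t)^2:=\int_\R|\widehat{\gamma'}(\xi)|^2\,|t\xi|^{1/2}\min(1,|t\xi|^{-2})\,d\xi.
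\]
By Fubini's theorem,
\begin{equation}\label{c}
\int_0^\infty c(t)^2\,\frac{dt}t=\frac83\,\|\gamma'\|_2^2.
\end{equation}
The Fourier transform of $\Delta_y\Delta_h\gamma$ is
$(e^{iy\xi}-1)(e^{ih\xi}-1)(i\xi)^{-1}\widehat{\gamma'}(\xi)$. We have
$|e^{iy\xi}-1|\leq2|y\xi|^{1/4}$ and
$|e^{ih\xi}-1|/|\xi|\leq2t\min(1,|t\xi|^{-1})$. As $\Lip(k_t)\leq t^{-2}$,
Plancherel's theorem gives, for all $y\in\R$,
\begin{equation}\label{g}
\|\Delta_yg_{t,h}\|_2\leq t^{-2}\|\Delta_y\Delta_h\gamma\|_2
\leq\frac4t\Big(\frac{|y|}t\Big)^{1/4}c(t).
\end{equation}
From \eqref{key} and \eqref{g} we get $\|F_t\|_2\lesssim c(t)$ and
$\|\Delta_yF_t\|_2\lesssim(|y|/t)^{1/4}c(t)$. Apply the first part of Lemma
\ref{averages} to $F_t$, and the second part to $g_{t,h}$ inside the integral
\eqref{key}. This yields
\begin{equation}\label{F}
\begin{aligned}
\|F_t-E_jF_t\|_2&\lesssim(2^j/t)^{1/4}c(t)&&\text{for }t>2^j,\\
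\|E_jF_t\|_2&\lesssim(t/2^j)^{1/2}(2^j/t)^{1/4}c(t)=(t/2^j)^{1/4}c(t)
&&\text{for }t\leq2^j.
\end{aligned}
\end{equation}

\subsection{Comparison with a martingale}
Set
\[
U_\epsilon:=\int_\epsilon^\infty F_t\,\frac{dt}t,\qquad
W:=\int_0^\infty F_t\,\frac{dt}t,\qquad
R_j:=U_{2^j}-E_jW,\qquad S_j:=\int_{I_j}|F_t|\,\frac{dt}t.
\]
These functions are in $L^2$, by our assumption on the range of $t$. Let
$c_j:=\int_{I_j}c(t)\,dt/t$. Then $\|S_j\|_2\lesssim c_j$, and
$\sum_jc_j^2\lesssim\|\gamma'\|_2^2$ by \eqref{c}. Since
\[
R_j=\int_{2^j}^\infty(F_t-E_jF_t)\,\frac{dt}t-\int_0^{2^j}E_jF_t\,\frac{dt}t,
\]
\eqref{F} gives $\|R_j\|_2\lesssim\sum_i2^{-|i-j|/4}c_i$. By Young's inequality,
\begin{equation}\label{RS}
\sum_{j\in\Z}\big(\|R_j\|_2^2+\|S_j\|_2^2\big)\lesssim\|\gamma'\|_2^2.
\end{equation}
Next, $|E_{j-1}W-E_jW|\leq S_j+|R_{j-1}|+|R_j|$. So, by orthogonality and
\eqref{RS},
\begin{equation}\label{W}
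\|W\|_2^2=\sum_{j\in\Z}\|E_{j-1}W-E_jW\|_2^2\lesssim\|\gamma'\|_2^2.
\end{equation}

Write $U=EW+e$, so that $e_\epsilon=R_j+\int_\epsilon^{2^j}F_t\,dt/t$ for
$\epsilon\in I_j$. At a fixed point $x$, the function
$\epsilon\mapsto e_\epsilon$ is bounded on $I_j$ by $|R_j|+S_j$, and its total
variation on $I_j$ is at most $S_j$. Given a decreasing sequence
$\{\epsilon_m\}$, the indices $m$ with $\epsilon_m,\epsilon_{m+1}\in I_j$
therefore contribute at most $S_j^2$ to
$\sum_m|e_{\epsilon_{m+1}}-e_{\epsilon_m}|^2$. Each $I_j$ contains an endpoint of
at most two of the remaining pairs $(\epsilon_{m+1},\epsilon_m)$. Hence
\begin{equation}\label{e}
\VV_2(e)^2\leq\sum_{j\in\Z}S_j^2+4\sum_{j\in\Z}(|R_j|+S_j)^2.
\end{equation}
Finally, $\VV_\rho(U)\leq\VV_\rho(EW)+\VV_2(e)$ and
$\OO(U)\leq\OO(EW)+\VV_2(e)$. The first summands have $L^2$ norm
$\lesssim\|\gamma'\|_2$ by Theorem \ref{lepingle} and \eqref{W}, and so does
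$\VV_2(e)$, by \eqref{e} and \eqref{RS}. This proves Theorem \ref{curve}.\qed

\section{$L^2$ localization of $V$: proof of Theorem \ref{local}}\label{s local}

We may assume that $Q$ is centered at the origin and that $f$ is real and Borel,
with $|f|\leq1$ everywhere. Writing $f=4\big(\frac{3+f}4-\frac34\big)$, we see
that it is enough to treat functions with
\[
1/2\leq f\leq1\quad\text{on all of }\R^n.
\]
Put $\ell:=\ell(Q)$ and $L:=\sqrt n\,\ell$.

\subsection{Reduction to lines}
Let $k_t(X):=\chi_{(0,\ell]}(t)\,|\wit X|^{n-1}K_t(X)$. By \eqref{Kt}, $k_t$ is
odd, vanishes for $|\wit X|>t$, and satisfies $\Lip(k_t)\lesssim t^{-2}$. In
polar coordinates,
\begin{gather*}
\chi_{(0,\ell]}(t)\,\Theta_tf(x)=\frac12\int_{S^{n-1}}\Theta^\omega_tf(x)\,d\omega,
\quad\text{where}\\
\Theta_t^\omega f(x):=\int_\R k_t\big(\Phi(x)-\Phi(x+\sigma\omega)\big)
f(x+\sigma\omega)\,d\sigma
\end{gather*}
(for $n=1$, $d\omega$ is counting measure on $\{\pm1\}$). For each $\omega$, the
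cube $Q$ lies in the cylinder
$\{z+s\omega:\,z\perp\omega,\ |z|\leq L,\ |s|\leq L\}$. By Minkowski's inequality
and Fubini's theorem, it suffices to show that
\begin{equation}\label{line}
\int_{-L}^LN\big(t\mapsto\Theta^\omega_tf(z+s\omega)\big)^2\,ds\lesssim\ell
\qquad\text{for all $\omega$ and $z$.}
\end{equation}

\subsection{Proof of \eqref{line}}
Define $\tau(s):=\int_0^sf(z+\sigma\omega)\,d\sigma$. This is an increasing
bijection of $\R$ with
\begin{equation}\label{tau}
\tfrac12|s-\sigma|\leq|\tau(s)-\tau(\sigma)|\leq|s-\sigma|.
\end{equation}
Define $\gamma$ by $\gamma(\tau(s)):=\Phi(z+s\omega)$ for $|s|\leq3L$, and extend
it continuously to $\R$ as a constant on each of the two remaining half-lines.
Then $\Lip(\gamma)\leq2\Lip(\Phi)$ and $\|\gamma'\|_2^2\lesssim\ell$. Let $F_t$
be associated with $\gamma$ and $k_t$ as in Theorem \ref{curve}.

Let $|s|\leq L$ and $t\leq\ell$. By \eqref{tau}, the set
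$P:=\{\sigma:|\tau(s)-\tau(\sigma)|\leq t\}$ contains $[s-t,s+t]$ and is
contained in $[-3L,3L]$. The substitution $y=\tau(\sigma)$, for which
$dy=f(z+\sigma\omega)\,d\sigma$, gives
\[
F_t(\tau(s))=\int_Pk_t\big(\Phi(z+s\omega)-\Phi(z+\sigma\omega)\big)
f(z+\sigma\omega)\,d\sigma=\Theta_t^\omega f(z+s\omega),
\]
because the integrand vanishes for $|s-\sigma|>t$. For $t>\ell$ both sides are
zero. Since $\tau'\geq1/2$ a.e., the left hand side of \eqref{line} is at most
\[
2\int_\R N(t\mapsto F_t(x))^2\,dx\lesssim\|\gamma'\|_2^2\lesssim\ell,
\]
by Theorem \ref{curve} applied to a fixed multiple of $k_t$. This proves
\eqref{line} and Theorem \ref{local}.\qed

\section{$L^p$ and endpoint estimates for $V$}\label{s Lp}

What remains is standard Calder\'on--Zygmund theory, and we include the details.
Whenever a cube $Q$ is under consideration, $\ell$ stands for $\ell(Q)$.

\begin{lema}\label{large}
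Let $Q\subset\R^n$ be a cube.
\begin{itemize}
\item[(i)] If $f\in L^1_{loc}$, $x,z\in3Q$, and $I\subset(\ell,\infty)$ is an
interval, then $V_If(x)\leq V_If(z)+C\inf_QMf$.
\item[(ii)] If $b\in L^1$ is supported in $Q$ and has integral zero, then
$V_{(0,\ell]}b=0$ outside $3Q$, and $\|V_{(\ell,\infty)}b\|_1\lesssim\|b\|_1$.
\end{itemize}
\end{lema}

\begin{proof}
By \eqref{Kt}, the kernel of $\Theta_t$ vanishes for $|x-y|>t$, which gives the
first claim in (ii). It is also Lipschitz in each variable, with constant
$\lesssim t^{-n-1}$. Let $t>\ell$, and let $Q_t$ be the cube concentric with $Q$
of side $5t$. Then
\[
|\Theta_tf(x)-\Theta_tf(z)|\lesssim\frac{\ell}{t^{n+1}}\int_{Q_t}|f|
\lesssim\frac\ell t\,\inf_QMf
\]
and, by the cancellation of $b$,
$|\Theta_tb|\lesssim\ell\,t^{-n-1}\|b\|_1\,\chi_{Q_t}$. Now integrate over
$(\ell,\infty)$ with respect to $dt/t$ and use \eqref{N}.
\end{proof}

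\subsection{The operator $V:H^1\to L^1$ is bounded}
Let $a$ be an atom, that is, $a$ is supported in a cube $Q$,
$\|a\|_\infty\leq|Q|^{-1}$ and $\int a=0$. By Lemma \ref{large}(ii),
Cauchy--Schwarz, and Theorem \ref{local} for the cube $3Q$,
\[
\|Va\|_1\leq\int_{3Q}V_{(0,3\ell]}a+\|V_{(\ell,\infty)}a\|_1\lesssim1.
\]
An atomic decomposition $f=\sum_i\lambda_ia_i$ converges in $L^1$, so
$Vf\leq\sum_i|\lambda_i|Va_i$, and (b) follows.

\subsection{The operator $V:L^\infty\to BMO$ is bounded}
Let $\|f\|_\infty\leq1$, and suppose that $Vf(z_0)<\infty$ for some $z_0$. Given
a cube $Q$, fix $z\in Q$ and put $c_Q:=V_{(\ell,\infty)}f(z)$. This number is
finite: if $Q'$ is a cube containing $Q$ and $z_0$, then Lemma \ref{large}(i) for
$Q'$ and the bound $|\Theta_tf|\lesssim1$ give
$c_Q\leq Vf(z_0)+C+C\log(\ell(Q')/\ell)$. Since
$V_{(\ell,\infty)}f\leq Vf\leq V_{(\ell,\infty)}f+V_{(0,\ell]}f$, Lemma
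\ref{large}(i) yields
\[
|Vf-c_Q|\leq V_{(0,\ell]}f+C\quad\text{on }Q.
\]
By Theorem \ref{local}, $\int_Q|Vf-c_Q|\lesssim|Q|$, which is (d).

\subsection{The operators $V:L^p\to L^p$ and $V:L^1\to L^{1,\infty}$ are bounded}
Both bounds come from one good-$\lambda$ inequality, whose local part is the next
lemma.

\begin{lema}\label{small}
Let $f\in L^1_{loc}$, $\lambda>0$ and $0<\eta\leq1$. If a cube $Q$ contains a
point where $Mf\leq\eta\lambda$, then
$|\{x\in Q:V_{(0,\ell]}f(x)>\lambda\}|\lesssim\eta^{1/2}|Q|$.
\end{lema}

\begin{proof}
Replacing $f$ by $\chi_{3Q}f$ does not change $V_{(0,\ell]}f$ on $Q$, so we may
assume that $\|f\|_1\lesssim\eta\lambda|Q|$. Let $f=g+\sum_ib_i$ be the
Calder\'on--Zygmund decomposition at height $\eta^{1/2}\lambda$. Thus each $b_i$
has integral zero and is supported in a cube $Q_i$, and
\[
\|g\|_\infty\lesssim\eta^{1/2}\lambda,\qquad
\sum_i\|b_i\|_1\lesssim\eta\lambda|Q|,\qquad
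\sum_i|Q_i|\lesssim\eta^{1/2}|Q|.
\]
The set $Z:=\bigcup_i3Q_i$ has measure $\lesssim\eta^{1/2}|Q|$. By Theorem
\ref{local} and Lemma \ref{large}(ii),
\[
\int_{Q\setminus Z}V_{(0,\ell]}f\leq\int_QV_{(0,\ell]}g
+\sum_i\int_{(3Q_i)^c}Vb_i\lesssim\eta^{1/2}\lambda|Q|.
\]
The lemma follows from Chebyshev's inequality.
\end{proof}

Let $f\in L^p$ with $1\leq p<\infty$. Fix a compact interval
$I\subset(0,\infty)$ and put $u:=V_If$. By \eqref{N} and \eqref{Kt},
$u\leq C_IMf$. Hence $\|u\|_p<\infty$ if $p>1$, and $\|u\|_{L^{1,\infty}}<\infty$
if $p=1$.

For $\lambda>0$, the set $\{u>\lambda\}$ is open and has finite measure, so it is
the disjoint union of the maximal dyadic cubes contained in it. Let $Q$ be one of
them. Its parent contains a point $z\in3Q$ with $u(z)\leq\lambda$. By Lemma
\ref{large}(i), for $x\in Q$,
\[
u(x)\leq V_{(0,\ell]}f(x)+V_{I\cap(\ell,\infty)}f(x)
\leq V_{(0,\ell]}f(x)+\lambda+C\inf_QMf.
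\]
Take $0<\eta\leq1$ with $C\eta\leq1$. If $Q$ meets $\{Mf\leq\eta\lambda\}$, then
$V_{(0,\ell]}f>\lambda$ on $Q\cap\{u>3\lambda\}$, and Lemma \ref{small} applies.
Otherwise $Q\subset\{Mf>\eta\lambda\}$. Summing over $Q$, we obtain
\[
|\{u>3\lambda\}|\leq C_0\,\eta^{1/2}\,|\{u>\lambda\}|+|\{Mf>\eta\lambda\}|,
\]
with $C_0$ independent of $I$, $\eta$ and $\lambda$.

Choose $\eta$ so small that also $C_0\eta^{1/2}\leq3^{-p}/2$. If $p>1$, multiply
by $p\lambda^{p-1}$ and integrate in $\lambda$. If $p=1$, multiply by $\lambda$
and take the supremum. In both cases the first term on the right is finite and
can be absorbed by the left hand side. Therefore
\[
\|u\|_p\lesssim\|Mf\|_p\lesssim\|f\|_p\quad(p>1),\qquad
\|u\|_{L^{1,\infty}}\lesssim\|Mf\|_{L^{1,\infty}}\lesssim\|f\|_1\quad(p=1),
\]
uniformly in $I$. Taking $I=[1/k,k]$ and letting $k\to\infty$, we get (a) and (c)
from \eqref{N} and monotone convergence. The proof of Theorem \ref{main} is
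complete.\qed

\begin{thebibliography}{CJRW2}

\bibitem[Bo]{Bo} J. Bourgain, {\em Pointwise ergodic theorems for arithmetic
sets}, Publ. Math. IH\'ES 69 (1989), 5--45.

\bibitem[CZ]{CZ} A. P. Calder\'on and A. Zygmund, {\em On singular integrals},
Amer. J. Math. 78 (1956), 289--309.

\bibitem[CJRW1]{CJRW1} J. Campbell, R. L. Jones, K. Reinhold and M. Wierdl,
{\em Oscillation and variation for the Hilbert transform}, Duke Math. J. 105
(2000), 59--83.

\bibitem[CJRW2]{CJRW2} J. Campbell, R. L. Jones, K. Reinhold and M. Wierdl,
{\em Oscillation and variation for singular integrals in higher dimensions},
Trans. Amer. Math. Soc. 355 (2003), 2115--2137.

\bibitem[CDHX]{CDHX} Y. Chen, Y. Ding, G. Hong and J. Xiao, {\em Some jump and
variational inequalities for the Calder\'on commutators and related operators},
arXiv:1709.03127.

\bibitem[CH]{CH} Y. Chen and G. Hong, {\em The $L^2$-boundedness of the
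variational Calder\'on--Zygmund operators}, arXiv:2009.04066.

\bibitem[CF]{CF} R. R. Coifman and C. Fefferman, {\em Weighted norm inequalities
for maximal functions and singular integrals}, Studia Math. 51 (1974), 241--250.

\bibitem[CMM]{CMM} R. R. Coifman, A. McIntosh and Y. Meyer, {\em L'int\'egrale de
Cauchy d\'efinit un op\'erateur born\'e sur $L^2$ pour les courbes
lipschitziennes}, Ann. of Math. 116 (1982), 361--387.

\bibitem[HMP]{HMP} J. Hern\'andez, J. Mateu and L. Prat, {\em $L^2$-boundedness
of the $n$-th Calder\'on commutator on Lipschitz graphs}, arXiv:2606.04682.

\bibitem[Jo]{Jo} P. W. Jones, {\em Square functions, Cauchy integrals, analytic
capacity, and harmonic measure}, Lecture Notes in Math. 1384, Springer, 1989,
24--68.

\bibitem[JKRW]{JKRW} R. L. Jones, R. Kaufman, J. Rosenblatt and M. Wierdl,
{\em Oscillation in ergodic theory}, Ergodic Theory Dynam. Systems 18 (1998),
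889--935.

\bibitem[JSW]{JSW} R. L. Jones, A. Seeger and J. Wright, {\em Strong variational
and jump inequalities in harmonic analysis}, Trans. Amer. Math. Soc. 360 (2008),
6711--6742.

\bibitem[Jou]{Jou} J.-L. Journ\'e, {\em Calder\'on--Zygmund operators,
pseudo-differential operators and the Cauchy integral of Calder\'on}, Lecture
Notes in Math. 994, Springer, 1983.

\bibitem[Le]{Le} D. L\'epingle, {\em La variation d'ordre $p$ des
semi-martingales}, Z. Wahrsch. Verw. Gebiete 36 (1976), 295--316.

\bibitem[Ma]{Ma} A. Mas, {\em Variation for singular integrals on Lipschitz
graphs: $L^p$ and endpoint estimates}, arXiv:1110.0633.

\bibitem[MT1]{MT1} A. Mas and X. Tolsa, {\em Variation and oscillation for
singular integrals with odd kernel on Lipschitz graphs}, Proc. London Math. Soc.
105 (2012), 49--86; arXiv:1101.1734.

\bibitem[MT2]{MT2} A. Mas and X. Tolsa, {\em Variation for the Riesz transform
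and uniform rectifiability}, arXiv:1109.0466.

\bibitem[MT3]{MT3} A. Mas and X. Tolsa, {\em $L^p$-estimates for the variation
for singular integrals on uniformly rectifiable sets}, arXiv:1504.07035.

\bibitem[MV]{MV} M. Melnikov and J. Verdera, {\em A geometric proof of the $L^2$
boundedness of the Cauchy integral on Lipschitz graphs}, Internat. Math. Res.
Notices (1995), 325--331.

\bibitem[To]{To} X. Tolsa, {\em Uniform rectifiability, Calder\'on--Zygmund
operators with odd kernel, and quasiorthogonality}, Proc. London Math. Soc. 98
(2009), 393--426.

\end{thebibliography}

\end{document}
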